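\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fo}{{F_{\bullet}}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\VV}{\mathfrak{V}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tcV}{\tilde{\mathcal{V}}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\cInd}{\mathrm{cInd}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title[Very cuspidal packets from a finite twisted trace]{Very cuspidal packets of unramified unitary groups from a finite twisted trace}
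\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be the quasi-split unitary group attached to an unramified quadratic extension of $p$-adic fields, with $p$ odd. Tam has listed, in terms of cuspidal types, the members of the L-packets of $G$ whose parameters are very cuspidal; the list involves a quadratic amending character. We give a short proof of this theorem, for every odd $p$ and in every rank, including the formula for the amending character. We integrate the twisted character identity that defines the packet against a semi-simple character. This expresses the unknown type through a single finite-dimensional representation, on which the Galois involution acts as a Fourier transform. The proof uses no covers, Hecke algebras, points of reducibility or L-functions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The L-packets of a $p$-adic unitary group are defined by a character identity, whereas its supercuspidal representations are constructed from compact subgroups. For very cuspidal parameters, the two descriptions were matched by Tam \cite{Tam}. In this paper we deduce Tam's theorem directly from the character identity.

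We begin with the facts about packets that we take from the literature, and then state the theorem. An outline of the proof and some remarks on earlier work close the introduction.

\subsection{Endoscopic classification}\label{intro-endo}

Let $\Fo$ be a finite extension of $\mathbb{Q}_p$, with $p$ odd, and let $F/\Fo$ be the unramified quadratic extension. Let $G$ be the quasi-split unitary group in $n$ variables for $F/\Fo$. It is the group of fixed points of an involution $\sigma$ of $\tilde G=\GL_n(F)$.

Let $E=\prod_{i\in I}E_i$, where $E_i/F$ is unramified of odd degree $n_i$ and $\sum n_i=n$. Each $E_i$ has a unique $\Fo$-automorphism of order two, which is non-trivial on $F$. We write $a\mapsto\bar a$ for the resulting involution of $E$, and put $T=\{t\in E^\times: t\bar t=1\}$. To a character $\xi$ of $T$ we attach the character $\tilde\xi=\boxtimes_i\tilde\xi_i$ of $E^\times$ given by
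\begin{equation}\label{xi-tilde}
\tilde\xi(t)=\xi(t/\bar t)\prod_{i\in I}(-1)^{(n-1)\mathrm{val}(t_i)} .
\end{equation}
By Hilbert's Theorem 90, these are exactly the characters whose components are conjugate-self-dual of sign $(-1)^{n-1}$. The representation
$$\tilde\phi=\bigoplus_{i\in I}\Ind_{E_i/F}\,\tilde\xi_i$$
of the Weil group $\mathcal{W}_F$ is a \emph{very cuspidal parameter} of level $d\geq1$ if
\begin{enumerate}[(i)]
\item each $\tilde\xi_i$ is trivial on $1+\pp_{E_i}^{d+1}$ and non-trivial on $1+\pp_{E_i}^{d}$;
\item\label{regular} whenever $E_i=E_j$ and $\tilde\xi_i\circ\gamma=\tilde\xi_j$ on $1+\pp_{E_i}^d$, with $\gamma\in\mathrm{Gal}(E_i/F)$, we have $i=j$ and $\gamma=1$.
\end{enumerate}
These are the conditions of \cite[Sections 3.1.1 and 6.3]{Tam}, where the level is also positive.

Let $\tilde\pi$ be the irreducible representation of $\tilde G$ with Langlands parameter $\tilde\phi$. Let $\Pi_{\tilde\phi}$ be the packet of $G$ whose parameter restricts to $\tilde\phi$ on $\mathcal{W}_F$, so that $\tilde\pi$ is its base change. We use three facts about these objects.

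\begin{enumerate}
\item[(E1)] \emph{The definition of the packet} \cite[Theorem 3.2.1]{Mok}. The representation $\tilde\pi$ has an extension to $\tilde G\rtimes\langle\sigma\rangle$ whose character satisfies
$$\Theta_{\tilde\pi}(g\sigma)=\sum_{\pi\in\Pi_{\tilde\phi}}\Theta_\pi\bigl((g\sigma)^2\bigr)$$
for all $g\in\tilde G$ such that $(g\sigma)^2=g\,\sigma(g)$ is a regular semisimple element of $G$.
\item[(E2)] \emph{Its size} \cite[Theorem 2.5.1]{Mok}, \cite[7.1]{Moeglin}. We have $\#\Pi_{\tilde\phi}=2^{\#I-1}$.
\item[(E3)] \emph{The unramified correspondence for $\GL$} \cite{Henniart}. Since the $n_i$ are odd, $\Ind_{E_i/F}\,\tilde\xi_i$ is the parameter of the supercuspidal representation $\tilde\pi_{\tilde\xi_i}$ of $\GL_{n_i}(F)$ recalled in Section \ref{section GL}. Hence $\tilde\pi$ is parabolically induced from $\boxtimes_i\tilde\pi_{\tilde\xi_i}$.
\end{enumerate}

Mok states (E1) for matching test functions. The transfer factor for standard base change is trivial, and the Weyl integration formula turns his statement into the pointwise one above; see \cite[Sections 4 and 5]{Oi-simple}. All the characters are locally integrable functions, by theorems of Harish-Chandra and Clozel \cite{Clozel}. We set them equal to zero at non-regular elements. As $g\sigma$ is regular exactly when $(g\sigma)^2$ is, (E1) then holds whenever $(g\sigma)^2\in G$.

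\subsection{Supercuspidal representations}\label{intro-sc}

Fix a uniformizer $\varpi$ of $\Fo$. The conjugacy classes of embeddings of $T$ in $G$, within one stable class, are indexed by
$$\mathcal{D}=\Bigl\{x=(\varpi^{e_i})_{i\in I}\in E^\times:\ e_i\in\{0,1\},\ \sum_i e_i\text{ even}\Bigr\}.$$
From $x\in\mathcal{D}$ and $\xi$ one constructs a compact open subgroup $J$ of $G$, a cuspidal type $\lambda_{x,\xi}$ on $J$, and a supercuspidal representation $\pi_{x,\xi}=\cInd_J^G\lambda_{x,\xi}$. We recall this in Section \ref{section U}. Let $\sgn_i$ be the unique character of order two of the $i$th factor of $T$.

\begin{thm}[Tam]\label{main}
Let $\tilde\phi$ be a very cuspidal parameter of level $d$, with associated character $\xi$. For each $x\in\mathcal{D}$ there is exactly one tamely ramified character $\nu_x$ of $T$ such that $\pi_{x,\xi\nu_x}\in\Pi_{\tilde\phi}$, namely
\begin{equation}\label{nu}
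\nu_x=\prod_{i\in I}\sgn_i^{m_i},\qquad m_i=\#\{j\neq i:\ e_i+e_j\equiv d \bmod 2\}.
\end{equation}
The representations so obtained are pairwise inequivalent, and
$$\Pi_{\tilde\phi}=\{\pi_{x,\xi\nu_x}\}_{x\in\mathcal{D}}.$$
\end{thm}

In \cite{Tam}, a character of $T$ is denoted by its pull-back to $E^\times$ under $t\mapsto t/\bar t$. The pull-back of $\nu_x$ is the \emph{amending character} $\tilde\nu^y_{x,\tilde\xi}$. For odd $n$ the pull-back of $\xi$ is $\tilde\xi$, and we obtain \cite[Theorem 1.1]{Tam}. For even $n$ we obtain the version in \cite[Section 6.3]{Tam}.

\subsection{Methodology}

Fix $x$. The type $\lambda_{x,\xi}$ lies over a character $\theta$ of a pro-$p$ subgroup $H^1$ of $J$, and there is a companion character $\tilde\theta$ of a pro-$p$ subgroup $\tilde H^1$ of $\tilde G$. We compare the two finite-dimensional spaces
\begin{equation}\label{eigenspaces}
\cV=\text{the $\theta$-eigenspace of }\bigoplus_{\pi\in\Pi_{\tilde\phi}}\pi,\qquad
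\tcV=\text{the $\tilde\theta$-eigenspace of }\tilde\pi .
\end{equation}
There are three steps.
\begin{enumerate}[(i)]
\item By Mackey theory, $\tcV$ is induced from a character, and so has an explicit basis (Proposition \ref{prop-eigenspace}).
\item Integrating (E1) against $\tilde\theta$ gives $\Tr(t/\bar t\mid\cV)=\Tr(t\sigma\mid\tcV)$ for suitable roots of unity $t\in E^\times$ (Proposition \ref{prop-descent}).
\item In the basis of (i), $\sigma$ is a finite Fourier transform, and the last trace is a product of elementary Gauss sums (Proposition \ref{prop-trace}).
\end{enumerate}
The dimension and the determinant of $\cV$ can now be read off, and they show that $\cV\cong\lambda_{x,\xi\nu_x}$. Thus $\pi_{x,\xi\nu_x}$ belongs to the packet, and (E2) shows that there are no other members. No value of a Harish-Chandra character is ever computed.

\subsection{Remarks related to the literature}

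\begin{enumerate}[(i)]
\item Theorem \ref{main}, including the value of $\nu_x$, is due to Tam. The proof in \cite{Tam} also rests on (E1)--(E3), but it uses (E1) through M{\oe}glin's description of packets by points of reducibility \cite{Moeglin}. It goes on to construct covers in a larger unitary group, compare beta-extensions at two vertices, compute Hecke algebra parameters by results of Blondel and Lusztig, and fix an unramified twist with Asai L-functions. Our three steps replace all of this.

\item Character identities were used to compute base change in two and three variables by Adler--Lansky \cite{AL} and Blasco \cite{Blasco-u3}, \cite{Blasco-u2}. Oi \cite{Oi-simple} used them for simple supercuspidal representations in any rank, starting as we do from the general linear group. For large $p$, Oi \cite{Oi-toral} has recently proved twisted character relations for Kaletha's toral packets of much more general groups. That proof evaluates both sides pointwise, using a twisted character formula and the transfer theorem on Lie algebras.

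\item The idea in step (ii), that the norm map matches twisted classes with ordinary classes inside a compact subgroup, is not new. It appears in Kottwitz's work on unit elements \cite{Kottwitz} and in the tame lifting of Bushnell--Henniart \cite{BH-lifting}. For the groups $H^1$ it is in \cite[Lemma 3.1]{Blasco-u3}, and it is recalled in a remark in \cite[Section 3.3]{Tam}. Oi \cite{Oi-depth} transfers the characteristic functions of Moy--Prasad subgroups and applies (E1) to them in order to bound depths. Here we work on all the cosets $\tilde H^1t\sigma$ and weight them by $\tilde\theta$, which recovers the whole type.

\item Step (iii) is an elementary instance of the compatibility of Weil representations with Shintani lifting, studied in \cite{HW} and \cite{IT}. The product over roots that gives $\nu_x$ in Section \ref{section amending} has the form of the sign character of DeBacker--Spice \cite{DS}. The constructions and the intertwining arguments of Section \ref{section repres} are standard, and go back to Howe \cite{Howe}; see also \cite{Adler}, \cite{Reeder}, \cite{Stevens}. We prove what we need.
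\end{enumerate}

\section{Unitary groups}

\subsection{Notations}

We write $\oo$, $\pp$ and $\kk$, with a subscript, for the integers, the maximal ideal and the residue field of a local field; for $E$ we take products over $I$. Let $\kk_\bullet$ be the residue field of $\Fo$ and $q$ its cardinality. We have $\oo_E^\times=\bmu_E\times U_E^1$, where $U_E^1=1+\pp_E$ and $\bmu_E\cong\kk_E^\times$ consists of the roots of unity of order prime to $p$. Put $\bmu_T=\bmu_E\cap T$. The tamely ramified characters of $T$ are those trivial on $T\cap U_E^1$, and we identify them with the characters of $\bmu_T$.

Fix a character $\psi_\bullet$ of $\Fo$ which is trivial on $\pp_\Fo$ but not on $\oo_\Fo$, and put $\psi=\psi_\bullet\circ\tr_{F/\Fo}$. The same letters denote the induced characters of $\kk_\bullet$ and $\kk_F$.

We shall use a standard property of \emph{coprime action}: if an automorphism of finite order prime to $p$ acts on a pro-$p$ group, then its fixed points map onto its fixed points in every quotient by a stable closed normal subgroup.

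\subsection{Embeddings of tori}

Let $V$ be $E$ viewed as an $F$-vector space. For $x\in\mathcal{D}$, define a Hermitian form on $V$ by $h_x(v,w)=\tr_{E/F}(x\bar vw)$. Its discriminant has valuation $\sum n_ie_i$, which is even. So all the $h_x$ are isometric, and their unitary groups are quasi-split.

We fix $x$, and realize $\tilde G$ as $\GL_F(V)$ and $G$ as the unitary group of $h_x$. The algebra $E$ acts on $V$ by multiplication, and this gives the embedding $T\subset G$ indexed by $x$. Let $X\mapsto X^*$ be the adjoint on $A=\mathrm{End}_F(V)$. Then $\sigma(g)=(g^*)^{-1}$, and $a^*=\bar a$ for $a\in E$. We call $X$ \emph{skew} if $X^*=-X$. The trace $\tr:A\to F$ satisfies $\tr X^*=\overline{\tr X}$.

Order $I$, and put
$$A_{ij}=\Hom_F(E_j,E_i),\qquad \mathfrak{m}=\bigoplus_iA_{ii},\qquad \mathfrak{n}=\bigoplus_{i<j}A_{ij}.$$
Let $P=MN$ be the parabolic subgroup of $\tilde G$ with $M=\mathfrak{m}^\times$ and $N=1+\mathfrak{n}$.

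Let $\gamma_i$ generate $\mathrm{Gal}(E_i/F)$. Since $n_i$ is odd, $A_{ii}=\bigoplus_{|l|<n_i/2}E_i\gamma_i^l$. Moreover $\gamma_i^*=\gamma_i^{-1}$. We obtain a decomposition of $E$-bimodules
\begin{equation}\label{triangular}
A=A_-\oplus E\oplus A_+,\qquad A_+=\mathfrak{n}\oplus\bigoplus_{i}\bigoplus_{0<l<n_i/2}E_i\gamma_i^l,\qquad A_-=A_+^*.
\end{equation}
The trace vanishes on $E_i\gamma_i^l$ unless $n_i$ divides $l$. Hence
\begin{equation}\label{isotropic}
\tr(A_\pm)=\tr(A_+A_+)=\tr(A_-A_-)=0.
\end{equation}

\subsection{Lattice sequences and root spaces}\label{section roots}

The lattice sequence attached to $x$ is $\Lambda(k)=\bigoplus_i\pp_{E_i}^{\lceil(k-e_i)/2\rceil}$. The elements of $A$ which map $\Lambda(l)$ into $\Lambda(l+k)$ for all $l$ form the lattice
\begin{equation}\label{filtration}
\PP^k=\bigoplus_{i,j}\varpi^{\lceil(k+e_j-e_i)/2\rceil}\Hom_{\oo_F}(\oo_{E_j},\oo_{E_i}).
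\end{equation}
We have $\PP^k\PP^l\subset\PP^{k+l}$, $\varpi\PP^k=\PP^{k+2}$ and $(\PP^k)^*=\PP^k$. The annihilator of $\PP^k$ for the pairing $\psi(\tr XY)$ is $\PP^{1-k}$. Put $U^k=1+\PP^k$ for $k\geq1$, and $\PP_\pm^k=\PP^k\cap A_\pm$. Since $E_i/F$ is unramified, $\mathrm{End}_{\oo_F}(\oo_{E_i})=\bigoplus_l\oo_{E_i}\gamma_i^l$, and so
$$\PP^k=\PP^k_-\oplus(E\cap\PP^k)\oplus\PP^k_+ .$$

The quotient $\PP^k/\PP^{k+1}$ is a module over $R=\kk_E\otimes_{\kk_F}\kk_E$, by $(a\otimes a')X=aXa'$. Write $R$ as a product of fields $\prod_\alpha\kk_\alpha$. We say that $\alpha$ has \emph{type} $(i,j)$ if $\kk_\alpha$ is a factor of $\kk_{E_i}\otimes\kk_{E_j}$. There are $\gcd(n_i,n_j)$ factors of this type, each of odd degree over $\kk_F$. We call $\alpha$ a \emph{root} if $\kk_\alpha$ lies in the kernel of the multiplication map $R\to\kk_E$.

By (\ref{filtration}), the $(i,j)$-block of $\PP^k/\PP^{k+1}$ is zero unless $e_i+e_j\equiv k\bmod2$, and in that case it is $\Hom_{\kk_F}(\kk_{E_j},\kk_{E_i})\cong\kk_{E_i}\otimes\kk_{E_j}$. Removing the part that comes from $E$, we get
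\begin{equation}\label{root-spaces}
\PP^k_-/\PP^{k+1}_-\oplus\PP^k_+/\PP^{k+1}_+\cong\bigoplus_\alpha\kk_\alpha,
\end{equation}
where $\alpha$ runs, without repetition, over the roots whose type satisfies $e_i+e_j\equiv k\bmod 2$. An element $t\in\bmu_E$ acts by conjugation on the summand $\kk_\alpha$ through the image $\alpha(t)\in\kk_\alpha^\times$ of $t\otimes t^{-1}$.

The involution $a\otimes a'\mapsto\bar a\otimes\bar a'$ of $R$ is the $q^\ell$-th power map, where $\ell=\prod n_i$, because all $\ell/n_i$ are odd. It therefore preserves each $\kk_\alpha$, and it is non-trivial there because it is non-trivial on $\kk_F$. We denote it by a bar. Let $\kk_{\alpha\bullet}$ be its fixed field in $\kk_\alpha$, let $q_\alpha=\#\kk_{\alpha\bullet}$, and let $\kk_\alpha^1=\{z:z\bar z=1\}$, a cyclic group of order $q_\alpha+1$.

\section{Representations}\label{section repres}

\subsection{Characters}

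The map $y\mapsto\tilde\xi(1+y)$ is an additive character of $E\cap\PP^{d+1}=\pp_E^{\lfloor d/2\rfloor+1}$. So there is $\beta\in\varpi^{-d}\oo_E\subset\PP^{-2d}$ with
$$\tilde\xi(1+y)=\psi(\tr\beta y)\qquad\text{for }y\in E\cap\PP^{d+1}.$$
Since $\tilde\xi(\bar t)=\tilde\xi(t)^{-1}$, the elements $-\bar\beta$ and $(\beta-\bar\beta)/2$ have the same property. We may thus take $\beta$ skew.

Put $b=\varpi^d\beta$. Condition (\ref{regular}) of Section \ref{intro-endo} says that the characteristic polynomial of $b$ is separable modulo $\pp_F$, or equivalently that $b$ generates the $\kk_F$-algebra $\kk_E$. Hence $b\otimes1-1\otimes b$ generates the kernel of $R\to\kk_E$, and its image $b_\alpha\in\kk_\alpha$ is non-zero for every root $\alpha$. By (\ref{root-spaces}) and completeness,
\begin{equation}\label{ad-beta}
X\mapsto[\beta,X]=\beta X-X\beta\quad\text{is a bijection }\PP_\pm^{k}\to\PP_\pm^{k-2d}.
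\end{equation}

Write $\mathfrak{c}(X)=(1+X)(1-X)^{-1}$ for $X\in\PP^1$. This element lies in $G$ if $X$ is skew.

\begin{lem}\label{lem-conj}
\begin{enumerate}[(i)]
\item Every element of $\beta+\PP^{-d}$ is conjugate under $U^d$ to an element of $\beta+\varpi^{1-d}\oo_E$. The conjugating element can be chosen in $M$ if the given element is in $\mathfrak{m}$, and in $G$ if the given element is skew.
\item If $g\in\tilde G$ conjugates an element of $\beta+\varpi^{1-d}\oo_E$ to an element of the same set, then $g\in E^\times$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Write the element as $\beta+Z+Y$, with $Z\in E\cap\PP^{-d}$ and $Y\in\PP^k_-\oplus\PP^k_+$ for some $k\geq-d$. By (\ref{ad-beta}), there is a unique $X\in\PP^{k+2d}_-\oplus\PP^{k+2d}_+$ with $2[\beta,X]=Y$. Then $\mathfrak{c}(X)\in U^{k+2d}\subset U^d$, and
$$\mathfrak{c}(X)(\beta+Z+Y)\mathfrak{c}(X)^{-1}\equiv\beta+Z+Y-2[\beta,X]=\beta+Z\mod\PP^{k+d}.$$
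We repeat this step and pass to the limit. The result lies in $\beta+(E\cap\PP^{-d})$, which is contained in $\beta+\varpi^{1-d}\oo_E$ as $d\geq1$. If the given element is skew, or lies in $\mathfrak{m}$, then the same holds for $Y$ and $X$ at each step.

(ii) Let the two elements be $\varpi^{-d}b'$ and $\varpi^{-d}b''$. In each $E_i$, the components of $b'$ and $b''$ are congruent roots of their common characteristic polynomial, which is separable modulo $\pp_F$. So $b'=b''$ by Hensel's lemma. Thus $g$ commutes with $F[b']=E$, and $g\in E^\times$.
\end{proof}

\subsection{Compact subgroups}

Define
$$\tilde H^1=U_E^1U^{d+1},\qquad\tilde J^1=U_E^1U^d,\qquad\tilde J=\oo_E^\times U^d=\bmu_E\ltimes\tilde J^1,$$
and
$$K_\pm=\oo_E^\times\,(1+\PP^d_\pm+\PP^{d+1}).$$
The first three groups are $\sigma$-stable and normal in $\tilde J$, and $\tilde J=K_-K_+$.

The function $\psi_\beta(1+X)=\psi(\tr\beta X)$ on $U^d$ is invariant under conjugation by $\oo_E^\times$. It satisfies $\psi_\beta(u^*)=\psi_\beta(u)^{-1}$ and
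$$\psi_\beta\bigl((1+X)(1+Y)\bigr)=\psi_\beta(1+X)\,\psi_\beta(1+Y)\,\psi(\tr\beta XY).$$
By (\ref{isotropic}), it is a character on $1+\PP^d_\pm+\PP^{d+1}$, equal to $1$ on the set $1+\PP^d_\pm$. We may therefore define characters $\vartheta_\pm$ of $K_\pm$ which equal $\tilde\xi$ on $\oo_E^\times$ and $\psi_\beta$ on $1+\PP^d_\pm+\PP^{d+1}$. They are exchanged by $\sigma$. Their common restriction to $\tilde H^1$ is the \emph{semi-simple character} $\tilde\theta$. It is fixed by $\sigma$, and by $K_+$ and $K_-$, hence by $\tilde J$.

Put $\VV_\pm=\PP^d_\pm/\PP^{d+1}_\pm$, so that $\tilde J^1/\tilde H^1\cong\VV_-\oplus\VV_+$. For $u=1+X$ and $u'=1+Y$ in $U^d$ we have
\begin{equation}\label{commutator}
\tilde\theta(uu'u^{-1}u'^{-1})=\psi\bigl(\tr\beta(XY-YX)\bigr)=\psi\bigl(\tr[\beta,X]Y\bigr).
\end{equation}
By (\ref{ad-beta}), this alternating pairing on $\tilde J^1/\tilde H^1$ is non-degenerate, and so is its restriction to the part coming from $M$.

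The types are defined by means of two standard facts about finite groups, which we apply to pro-$p$ groups through their finite quotients. Let $S$ be a pro-$p$ group, and let $\vartheta$ be an $S$-invariant character of an open normal subgroup $S'$. Suppose that $S/S'$ is abelian and that the commutator pairing of $\vartheta$ on it is non-degenerate.
\begin{itemize}
\item There is a unique irreducible representation $\eta$ of $S$ over $\vartheta$, the \emph{Heisenberg representation}. Its dimension is $[S:S']^{1/2}$.
\item Let a finite abelian group $\bmu$ of order prime to $p$ act on $S$, preserving $(S',\vartheta)$. For each character $\chi$ of $\bmu$, there is a unique extension of $\eta$ to $\bmu\ltimes S$ whose determinant on $\bmu$ is $\chi^{\dim\eta}$ \cite[Corollaries 6.17 and 6.28]{Isaacs}. We call it the \emph{$\chi$-extension}.
\end{itemize}
The $\chi$-extension is the twist by $\chi$ of the extension whose determinant has $p$-power order. This is the normalization of types used in \cite[Sections 3.2 and 3.3]{Tam}.

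\subsection{Maximal types for GL}\label{section GL}

We treat all the factors of $M=\prod_i\GL_F(E_i)$ at once. Take the Heisenberg representation of $\tilde J^1\cap M$ over $\tilde\theta|_{\tilde H^1\cap M}$, and let $\tilde\lambda$ be its $\tilde\xi|_{\bmu_E}$-extension to $\tilde J\cap M$. Extend $\tilde\lambda$ to $E^\times(\tilde J\cap M)$ by letting $\varpi\in E_i^\times$ act by $\tilde\xi_i(\varpi)$. By definition,
$$\boxtimes_i\tilde\pi_{\tilde\xi_i}=\cInd_{E^\times(\tilde J\cap M)}^M\tilde\lambda .$$

\begin{lem}\label{lem-monomial}
We have $\tilde\lambda|_{\tilde J\cap M}\cong\Ind_{K_+\cap M}^{\tilde J\cap M}\vartheta_+$.
\end{lem}

\begin{proof}
The induced representation lies over $\tilde\theta$ and has the dimension of the Heisenberg representation. It has a basis indexed by the part of $\VV_-$ coming from $\mathfrak{m}$. In this basis, $t\in\bmu_E$ acts as $\tilde\xi(t)$ times the permutation $Y\mapsto tYt^{-1}$. On the summand coming from $E_i\gamma_i^l$, this permutation is multiplication by $t_i/\gamma_i^l(t_i)$. That element is a square, since $\gamma_i^l(t_i)$ is an odd power of $t_i$. So the permutation is a square, hence even, and the determinant is as required.
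\end{proof}

The group $\tilde J\rtimes\langle\sigma\rangle$ acts on the eigenspace $\tcV$ of (\ref{eigenspaces}).

\begin{prop}\label{prop-eigenspace}
As a representation of $\tilde J$, we have $\tcV\cong\Ind_{K_+}^{\tilde J}\vartheta_+$.
\end{prop}

\begin{proof}
By (E3) and induction in stages, $\tilde\pi=\cInd_Q^{\tilde G}\rho$, where $Q=E^\times(\tilde J\cap M)N$, $\rho=\tilde\lambda\delta_P^{1/2}$, and $\delta_P$ is the modulus character. We first show that every $f\in\tcV$ is supported on $Q\tilde J$.

Suppose that $f(g)\neq0$. Put $L=(\PP^{d+1}\cap\mathfrak{m})\oplus\mathfrak{n}$. For $X\in L$, the operator $\rho(1+X)$ is the scalar $\psi(\tr\beta X)$. Computing $f((1+X)g)$ in two ways gives
$$\psi(\tr\beta X)=\psi(\tr g\beta g^{-1}X)\qquad\text{for all }X\in L\cap g\PP^{d+1}g^{-1}.$$
The annihilator of this intersection is the sum of the two annihilators. Hence
$$g(\beta+\PP^{-d})g^{-1}\quad\text{meets}\quad\beta+(\PP^{-d}\cap\mathfrak{m})+\mathfrak{n}.$$
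Every element of the set on the right is conjugate under $Q$ to an element of $\beta+\varpi^{1-d}\oo_E$. Indeed, Lemma \ref{lem-conj}(i) achieves this modulo $\mathfrak{n}$. The diagonal blocks then have pairwise coprime characteristic polynomials, so conjugation by an element of $N$ removes the component in $\mathfrak{n}$. Applying Lemma \ref{lem-conj}(i) on the left as well, and then Lemma \ref{lem-conj}(ii), we find that $g\in QE^\times U^d\subset Q\tilde J$.

We have $\tilde J\cap Q=(\tilde J\cap M)(U^d\cap N)$, and $U^d\cap N$ lies in the kernel of $\vartheta_+$. By Lemma \ref{lem-monomial}, the functions supported on $Q\tilde J$ therefore form the representation
$$\Ind_{\tilde J\cap Q}^{\tilde J}\rho\cong\Ind_{K_+\cap P}^{\tilde J}\vartheta_+ .$$
Since $\tilde J$ fixes $\tilde\theta$, a function on $\tilde J$ transforms by $\tilde\theta$ on the right if and only if it does so on the left. The result follows, because $(K_+\cap P)\tilde H^1=K_+$.
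\end{proof}

\subsection{Cuspidal types for unitary groups}\label{section U}

Let $H^1$, $J^1$ and $J=\bmu_T\ltimes J^1$ be the groups of $\sigma$-fixed points in $\tilde H^1$, $\tilde J^1$ and $\tilde J$. Since $p$ is odd, there is a unique character $\theta$ of $H^1$ with
\begin{equation}\label{theta}
\theta(h^2)=\tilde\theta(h)\qquad\text{for }h\in H^1 .
\end{equation}
By coprime action, $J^1/H^1$ is the fixed space of $\sigma$ in $\VV_-\oplus\VV_+$. As $\sigma$ exchanges the two summands, this space has $\#\VV_-$ elements. It is orthogonal to the $(-1)$-eigenspace of $\sigma$, so the pairing (\ref{commutator}) is non-degenerate on it. Hence $J^1$ has a Heisenberg representation $\eta$ over $\theta$, and
\begin{equation}\label{dim-eta}
\dim\eta=(\#\VV_-)^{1/2}.
\end{equation}
The cuspidal type $\lambda_{x,\xi}$ is the $\xi|_{\bmu_T}$-extension of $\eta$ to $J$, and $\pi_{x,\xi}=\cInd_J^G\lambda_{x,\xi}$. Twisting $\xi$ by a tamely ramified character does not change $\beta$, $\theta$ or $\eta$.

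\begin{prop}\label{prop-distinct}
As $x$ runs over $\mathcal{D}$ and $\nu$ over the tamely ramified characters of $T$, the representations $\pi_{x,\xi\nu}$ are irreducible, supercuspidal and pairwise inequivalent.
\end{prop}

\begin{proof}
We mark with a prime the objects attached to a second element $x'\in\mathcal{D}$; the element $\beta$ is the same for both. Let $g:(V,h_{x'})\to(V,h_x)$ be an isometry which intertwines $\theta'$ with $\theta$. By Mackey's formula and the usual criterion for irreducibility \cite[11.4]{BH-GL2}, it is enough to show that $x'=x$ and $g\in J$.

For skew $X\in\PP^{d+1}$ we have $\theta(\mathfrak{c}(X))=\psi(\tr\beta X)$. So
$$\psi\bigl(\tr(g\beta g^{-1}-\beta)X\bigr)=1$$
for all skew $X$ in $\PP^{d+1}\cap g(\PP')^{d+1}g^{-1}$. The same equality holds when $X=X^*$, for then the argument of $\psi$ has trace zero over $\Fo$. Hence $g\beta g^{-1}-\beta\in\PP^{-d}+g(\PP')^{-d}g^{-1}$. Taking skew parts, we see that $g$ conjugates an $h_{x'}$-skew element of $\beta+(\PP')^{-d}$ to a skew element of $\beta+\PP^{-d}$.

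By Lemma \ref{lem-conj}, $g=uau'$ with $u\in J^1$, $u'\in (J')^1$ and $a\in E^\times$. Then $a$ is an isometry from $h_{x'}$ to $h_x$, which means that $x'=xa\bar a$. Comparing valuations gives $x'=x$. Thus $a\in T$ and $g\in J$.
\end{proof}

\section{Twisted traces}

\subsection{Descent to the unitary group}

All Haar measures in this subsection have total mass one.

\begin{lem}\label{lem-average}
Let $\tau$ be an element of finite order prime to $p$ which normalizes a pro-$p$ group $S$, and let $C$ be its centralizer in $S$. If $f$ is an integrable Borel function on $S\tau$, invariant under conjugation by $S$, then
$$\int_Sf(h\tau)\,dh=\int_Cf(u\tau)\,du .$$
\end{lem}

\begin{proof}
It suffices to show that the map $S\times C\to S\tau$, $(k,u)\mapsto ku\tau k^{-1}$, carries Haar measure to Haar measure. By coprime action, we may pass to finite quotients and assume that $S$ is finite. If $ku\tau k^{-1}=g$, then $k\tau k^{-1}$ is the prime-to-$p$ part of $g$. So $g$ determines the coset $kC$, and $g$ and $k$ together determine $u$. Every fibre thus has at most $\#C$ elements. The source has $\#S\cdot\#C$ elements and the target has $\#S$, so every fibre has exactly $\#C$ elements.
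\end{proof}

The group $J$ fixes $\theta$, and so acts on the eigenspace $\cV$ of (\ref{eigenspaces}).

\begin{prop}\label{prop-descent}
For every $s\in\bmu_T$ there is $t\in\bmu_E$ such that $t/\bar t=s$ and
$$\Tr(s\mid\cV)=\Tr(t\sigma\mid\tcV).$$
\end{prop}

\begin{proof}
The subalgebra $F[s]$ of $E$ is a product of unramified extensions of $F$. The involution preserves each factor, because $\bar s=s^{-1}$ and the idempotents of $E$ are fixed. Hilbert's Theorem 90 for the residue fields of these factors gives $t\in\bmu_E\cap F[s]$ with $t/\bar t=s$.

Put $\tau=t\sigma$. Then $\tau^2=s$, so the order of $\tau$ is prime to $p$. An element of $\tilde G$ which commutes with $s$ also commutes with $t\in F[s]$. Hence an element commutes with $\tau$ if and only if it commutes with both $s$ and $\sigma$. In other words, the centralizer $C$ of $\tau$ in $\tilde H^1$ is also the centralizer of $s$ in $H^1$.

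Write $\Theta=\sum_{\pi\in\Pi_{\tilde\phi}}\Theta_\pi$. For $u\in C$ we have $(u\tau)^2=u^2s\in G$. Therefore
\begin{align*}
\Tr(\tau\mid\tcV)&=\int_{\tilde H^1}\Theta_{\tilde\pi}(h\tau)\,\tilde\theta(h)^{-1}dh\\
&=\int_C\Theta_{\tilde\pi}(u\tau)\,\tilde\theta(u)^{-1}du&&\text{by Lemma \ref{lem-average},}\\
&=\int_C\Theta(u^2s)\,\theta(u^2)^{-1}du&&\text{by (E1) and (\ref{theta}),}\\
&=\int_C\Theta(us)\,\theta(u)^{-1}du\\
&=\int_{H^1}\Theta(hs)\,\theta(h)^{-1}dh&&\text{by Lemma \ref{lem-average}.}
\end{align*}
The fourth equality holds because squaring is bijective on every finite quotient of $C$, and so preserves the Haar measure. The last integral is $\Tr(s\mid\cV)$.
\end{proof}

\subsection{A finite Fourier transform}

Let $\Phi$ be the set of roots occurring in $\VV_-$, so that $\VV_-\cong\bigoplus_{\alpha\in\Phi}\kk_\alpha$ and $\#\VV_-=\prod_{\alpha\in\Phi}q_\alpha^2$. Let $\omega_\alpha$ be the regular representation of $\kk^1_\alpha$ with its trivial constituent removed. Its trace is $q_\alpha$ at the identity and $-1$ elsewhere.

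\begin{prop}\label{prop-trace}
There is a sign $\epsilon$ such that, for all $t\in\bmu_E$ and $s=t/\bar t$,
$$\Tr(t\sigma\mid\tcV)=\epsilon\,\xi(s)\prod_{\alpha\in\Phi}\Tr\omega_\alpha(\alpha(s)).$$
\end{prop}

\begin{proof}
By Proposition \ref{prop-eigenspace}, $\tcV$ is generated by a vector $v_0$ on which $K_+$ acts by $\vartheta_+$. The elements $1+Y$, for $Y\in\PP^d_-$, lie in the kernel of $\vartheta_-$, and $U^{d+1}$ acts on $\tcV$ by $\vartheta_-$. So $Y\mapsto\tilde\pi(1+Y)$ defines an action of the additive group $\VV_-$ on $\tcV$. The vectors $v_Y=(1+Y)v_0$, for $Y\in\VV_-$, form a basis, and
$$(1+Y)v_Z=v_{Y+Z},\qquad tv_Z=\tilde\xi(t)\,v_{tZt^{-1}}=\xi(s)\,v_{tZt^{-1}} .$$

The element $\sigma(1+Y)=(1+Y^*)^{-1}$ fixes $v_0$. Hence $\sigma v_0$ is fixed by all the $1+Y$, and so $\sigma v_0=c\sum_Zv_Z$ for some constant $c$. By (\ref{commutator}),
$$\sigma v_Y=(1+Y^*)^{-1}\sigma v_0=c\sum_{Z\in\VV_-}\psi\bigl(\tr[\beta,Z]Y^*\bigr)\,v_Z .$$
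The coefficient of $v_0$ in $\sigma^2v_0=v_0$ gives $c^2\,\#\VV_-=1$. Thus $c=\epsilon\prod_\alpha q_\alpha^{-1}$ for a sign $\epsilon$, and
\begin{equation}\label{gauss}
\Tr(t\sigma\mid\tcV)=c\,\xi(s)\sum_{Z\in\VV_-}\psi\bigl(\tr[\beta,Z](tZt^{-1})^*\bigr).
\end{equation}

To evaluate the sum, consider the Hermitian form $(Z,Y)=\varpi^{-d}\tr(ZY^*)\bmod\pp_F$ on $\VV_-$. It is non-degenerate, by (\ref{isotropic}) and the duality between the lattices $\PP^k$. It satisfies $(rZ,Y)=(Z,\bar rY)$ for $r\in R$. So the summands $\kk_\alpha$ are mutually orthogonal, and on $\kk_\alpha$ the form is $(z,y)=\tr_{\kk_\alpha/\kk_F}(a_\alpha z\bar y)$ for some $a_\alpha\in\kk_{\alpha\bullet}^\times$. Since $\bar b_\alpha=-b_\alpha$, the sum in (\ref{gauss}) is the product over $\alpha\in\Phi$ of
$$\sum_{z\in\kk_\alpha}\psi\bigl((b_\alpha z,\alpha(t)z)\bigr)=\sum_{z\in\kk_\alpha}\psi_\bullet\bigl(\tr_{\kk_{\alpha\bullet}/\kk_\bullet}(w_\alpha z\bar z)\bigr),\qquad w_\alpha=a_\alpha b_\alpha\bigl(\overline{\alpha(t)}-\alpha(t)\bigr).$$
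If $\alpha(s)=1$, then $w_\alpha=0$ and this sum is $q_\alpha^2$. Otherwise $w_\alpha\neq0$. The norm $z\bar z$ takes each value in $\kk_{\alpha\bullet}^\times$ exactly $q_\alpha+1$ times, so the sum is then $1-(q_\alpha+1)=-q_\alpha$. In both cases it equals $q_\alpha\Tr\omega_\alpha(\alpha(s))$.
\end{proof}

\section{Endoscopic classification}

\subsection{Amending characters}\label{section amending}

Let $\nu_x$ be the character defined by (\ref{nu}).

\begin{prop}\label{prop-type}
As a representation of $J$, we have $\cV\cong\lambda_{x,\xi\nu_x}$.
\end{prop}

\begin{proof}
Propositions \ref{prop-descent} and \ref{prop-trace} give the character of $\bmu_T$ on $\cV$. Its value at $s=1$ is a dimension, so $\epsilon=1$ and
\begin{equation}\label{V-on-torus}
\cV|_{\bmu_T}\cong\xi\otimes\bigotimes_{\alpha\in\Phi}(\omega_\alpha\circ\alpha).
\end{equation}
In particular $\dim\cV=\prod_\alpha q_\alpha=\dim\eta$, by (\ref{dim-eta}). Since $H^1$ acts on $\cV$ by $\theta$, it follows that $\cV$ is an extension of $\eta$. To identify this extension we compute its determinant on $\bmu_T$.

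A generator of $\kk_\alpha^1$ acts in the regular representation as a cycle of even length. So $\det\omega_\alpha$ is the character $\sgn_\alpha$ of order two of $\kk_\alpha^1$. All the $q_\alpha$ are odd, and (\ref{V-on-torus}) gives
$$\det\cV|_{\bmu_T}=\Bigl(\xi\prod_{\alpha\in\Phi}\sgn_\alpha\circ\alpha\Bigr)^{\dim\eta}.$$

Let $\alpha$ have type $(i,j)$. The field $\kk_\alpha$ has odd degree over $\kk_{E_i}$ and over $\kk_{E_j}$, so the norm-one groups of these two fields have odd index in $\kk^1_\alpha$. Therefore $\sgn_\alpha\circ\alpha=\sgn_i\,\sgn_j$. This is trivial if $i=j$. By (\ref{triangular}) and (\ref{root-spaces}), the remaining elements of $\Phi$ are all the roots of type $(i,j)$ with $i>j$ and $e_i+e_j\equiv d\bmod2$. For each such pair there are $\gcd(n_i,n_j)$ roots, which is an odd number. Hence
$$\prod_{\alpha\in\Phi}\sgn_\alpha\circ\alpha=\prod_{\substack{i>j\\ e_i+e_j\equiv d\bmod 2}}\sgn_i\,\sgn_j=\nu_x ,$$
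and $\cV$ is the $\xi\nu_x$-extension of $\eta$.
\end{proof}

\subsection{Stable packets}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x\in\mathcal{D}$. By Proposition \ref{prop-type}, some $\pi\in\Pi_{\tilde\phi}$ contains $\lambda_{x,\xi\nu_x}$. Frobenius reciprocity gives a non-zero map $\pi_{x,\xi\nu_x}\to\pi$, which is an isomorphism since both representations are irreducible. By Proposition \ref{prop-distinct}, we obtain in this way $\#\mathcal{D}=2^{\#I-1}$ distinct members of $\Pi_{\tilde\phi}$. By (E2), they form the whole packet.

Finally, suppose that $\pi_{x,\xi\nu}\in\Pi_{\tilde\phi}$ for a tamely ramified character $\nu$. Then $\pi_{x,\xi\nu}\cong\pi_{x',\xi\nu_{x'}}$ for some $x'\in\mathcal{D}$, and Proposition \ref{prop-distinct} gives $x'=x$ and $\nu=\nu_x$.
\end{proof}

\begin{rmk}
In \cite{Tam}, the element $x$ is recorded by the partition of $I$ into $I_{\mathrm{o}}=\{i:e_i=0\}$ and $I_{\mathrm{e}}=\{i:e_i=1\}$, with $\#I_{\mathrm{e}}$ even. By (\ref{nu}), the $i$th component of $\nu_x$ is non-trivial exactly in the following cases:
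\begin{itemize}
\item $i\in I_{\mathrm{o}}$, and both $d$ and $\#I$ are even;
\item $i\in I_{\mathrm{e}}$, and $d$ is even or $\#I$ is odd.
\end{itemize}
These are the values found in \cite[Section 5.4]{Tam}.
\end{rmk}

\begin{rmk}
The reducibility statement of \cite[Section 5.2]{Tam} is now a consequence of Theorem \ref{main}. By \cite{Moeglin}, if $\pi$ is a supercuspidal member of $\Pi_{\tilde\phi}$, then the parabolically induced representation $\tilde\pi_{\tilde\xi_i}|\det|\rtimes\pi$ is reducible for every $i\in I$. This applies to $\pi=\pi_{x,\xi\nu_x}$.
\end{rmk}

\begin{thebibliography}{Mok15}

\bibitem[Adl98]{Adler}
J.~D. Adler, Refined anisotropic $K$-types and supercuspidal representations, \emph{Pacific J. Math.} 185 (1998), 1--32.

\bibitem[AL05]{AL}
J.~D. Adler and J.~M. Lansky, Depth-zero base change for unramified $\mathrm{U}(2,1)$, \emph{J. Number Theory} 114 (2005), 324--360.

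\bibitem[BH96]{BH-lifting}
C.~J. Bushnell and G. Henniart, Local tame lifting for $\mathrm{GL}(N)$. I: Simple characters, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 83 (1996), 105--233.

\bibitem[BH06]{BH-GL2}
C.~J. Bushnell and G. Henniart, \emph{The local Langlands conjecture for $\mathrm{GL}(2)$}, Grundlehren Math. Wiss. 335, Springer, 2006.

\bibitem[Bla08]{Blasco-u3}
L. Blasco, Types, paquets et changement de base: l'exemple de $\mathrm{U}(2,1)(F_0)$. I, \emph{Canad. J. Math.} 60 (2008), 790--821.

\bibitem[Bla10]{Blasco-u2}
L. Blasco, Changements de base explicites des repr\'esentations supercuspidales de $\mathrm{U}(1,1)(F_0)$, \emph{Ann. Inst. Fourier} 60 (2010), 905--938.

\bibitem[Clo87]{Clozel}
L. Clozel, Characters of non-connected, reductive $p$-adic groups, \emph{Canad. J. Math.} 39 (1987), 149--167.

\bibitem[DS18]{DS}
S. DeBacker and L. Spice, Stability of character sums for positive-depth, supercuspidal representations, \emph{J. Reine Angew. Math.} 742 (2018), 47--78.

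\bibitem[Hen92]{Henniart}
G. Henniart, Correspondance de Langlands-Kazhdan explicite dans le cas non ramifi\'e, \emph{Math. Nachr.} 158 (1992), 7--26.

\bibitem[How77]{Howe}
R.~E. Howe, Tamely ramified supercuspidal representations of $\mathrm{Gl}_n$, \emph{Pacific J. Math.} 73 (1977), 437--460.

\bibitem[HW13]{HW}
G. Henniart and C.-H. Wang, Weil representations over finite fields and Shintani lift, \emph{J. Algebra} 388 (2013), 311--323.

\bibitem[Isa76]{Isaacs}
I.~M. Isaacs, \emph{Character theory of finite groups}, Academic Press, 1976.

\bibitem[IT19]{IT}
N. Imai and T. Tsushima, Shintani lifts for Weil representations of unitary groups over finite fields, arXiv:1906.03615.

\bibitem[Kot86]{Kottwitz}
R.~E. Kottwitz, Base change for unit elements of Hecke algebras, \emph{Compositio Math.} 60 (1986), 237--250.

\bibitem[M{\oe}g07]{Moeglin}
C. M{\oe}glin, Classification et changement de base pour les s\'eries discr\`etes des groupes unitaires $p$-adiques, \emph{Pacific J. Math.} 233 (2007), 159--204.

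\bibitem[Mok15]{Mok}
C.~P. Mok, Endoscopic classification of representations of quasi-split unitary groups, \emph{Mem. Amer. Math. Soc.} 235 (2015), no.~1108.

\bibitem[Oi18]{Oi-depth}
M. Oi, Depth preserving property of the local Langlands correspondence for quasi-split classical groups in a large residual characteristic, arXiv:1804.10901.

\bibitem[Oi19]{Oi-simple}
M. Oi, Endoscopic lifting of simple supercuspidal representations of unramified $\mathrm{U}_N$ to $\mathrm{GL}_N$, \emph{Publ. Res. Inst. Math. Sci.} 55 (2019), 895--938.

\bibitem[Oi26]{Oi-toral}
M. Oi, Twisted endoscopic character relation for toral supercuspidal $L$-packets of classical groups, arXiv:2603.15113.

\bibitem[Ree08]{Reeder}
M. Reeder, Supercuspidal $L$-packets of positive depth and twisted Coxeter elements, \emph{J. Reine Angew. Math.} 620 (2008), 1--33.

\bibitem[Ste08]{Stevens}
S. Stevens, The supercuspidal representations of $p$-adic classical groups, \emph{Invent. Math.} 172 (2008), 289--352.

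\bibitem[Tam15]{Tam}
K.~F. Tam, Endoscopic classification of very cuspidal representations of quasi-split unitary groups, arXiv:1510.03963.

\end{thebibliography}

\end{document}
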